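\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hyperfootnotes=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tM}{\tilde M}
\newcommand{\tcm}[1]{T_CM\otimes S^{#1}N_C^*}
\newcommand{\dist}{\operatorname{dist}}

\title[The structure theorem for neighborhoods]{A short proof of the structure theorem for neighborhoods of compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gong and Stolovitch proved that the holomorphic equivalence classes of neighborhoods $M$ of a compact complex manifold $C$, with $(TM)|_C$ prescribed, inject into a finite-dimensional vector space if the normal bundle is weakly negative or $2$-positive. We give a short proof that uses no normal form and does not assume the formal principle. In the positive case, convergence comes from the maximum principle and one Cauchy estimate.
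\end{abstract}

\maketitle

\section{Introduction}

Throughout, $C$ is a compact complex manifold, which we take to be connected since components can be treated separately. Fix a holomorphic vector bundle $T_CM$ on $C$ containing $TC$, and put $N_C=T_CM/TC$. A \emph{neighborhood} of $C$ is a germ along $C$ of a complex manifold $M\supset C$, with an identification of $(TM)|_C$ and $T_CM$ that is the identity on $TC$. Two neighborhoods are \emph{holomorphically equivalent} if they are related by a biholomorphism that is \emph{tangent to the identity}, i.e.\ it fixes $C$ pointwise and induces the identity on $T_CM$. One says that the \emph{formal principle} holds when formal equivalence implies holomorphic equivalence. It is due to Grauert~\cite{Gr62} and Hironaka--Rossi~\cite{HR} for negative normal bundles, and to Griffiths~\cite{Gri}, Hirschowitz~\cite{Hi} and Commichau--Grauert~\cite{CG} under various positivity conditions.

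The purpose of this paper is to give a simple proof of the following theorem of Gong and Stolovitch~\cite[Thm.~1.1]{GS}.

\begin{thm}\label{main}
Suppose that $N_C$ is weakly negative or $2$-positive. Then
$$
\cH^1(T_CM):=\bigoplus_{\ell\geq2}H^1(C,\tcm{\ell})
$$
has finite dimension, and the set of holomorphic equivalence classes of neighborhoods of $C$ admits an injective map $(c_2,c_3,\dots)$ into $\cH^1(T_CM)$. Moreover, two neighborhoods have the same $c_2,\dots,c_m$ if and only if they are equivalent to order $m$.
\end{thm}

Equivalence to order $m$ is defined in Section~2. By a \emph{tube} we mean a relatively compact, smoothly bounded open neighborhood $W$ of the zero section of $N_C$. The bundle $N_C$ is \emph{weakly negative} if some tube is strictly pseudoconvex. It is \emph{$q$-positive} if, for some tube, the Levi form of $\partial W$ has at least $q$ negative eigenvalues at every point. We will not need the further requirement of~\cite{CG} that the fibers of $W$ be star-shaped. If equivalences are only asked to fix $C$ pointwise, each class becomes a union of the classes above, and selecting one of them again gives an injection.

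The proof in~\cite{GS} builds a formal normal form from transition functions and groups of approximate automorphisms. It then quotes the convergence theorems of Grauert, Hironaka--Rossi and Commichau--Grauert. Our proof differs in three ways.
\begin{enumerate}
\item The normal form is dispensed with. The invariants $c_m$ are obstruction classes, and their completeness follows because obstructions add under composition. These classes are classical~\cite{Gr62,Gri,MR}, and the idea of selecting representatives order by order is taken from~\cite{GS}.
\item The convergence theorem of Commichau--Grauert is proved directly, in all codimensions at once and without blowing up. As in~\cite{CG}, convergence is forced by the concavity of the tube. We use concavity only through a Schwarz lemma, of a kind familiar from Andreotti's work~\cite{An}.
\item The negative case is deduced from Grauert's contraction criterion, the theorem on formal functions and Artin approximation. This strategy is known from the work of Kosarew~\cite{Ko} and Ancona; see the account of Camacho--Movasati~\cite[\S1]{CM}. In place of their theorem on the formal principle for modifications, we use one inequality that follows from the Nullstellensatz.
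\end{enumerate}
Beyond textbook facts, the only other result we quote is the finiteness theorem of Andreotti--Grauert, which is also used in~\cite{GS}.

Some hypothesis on $N_C$ is needed. Arnol'd~\cite{Arn} showed that the formal principle can fail for an elliptic curve with normal bundle of degree zero. For curves with positive normal bundle there are infinitely many moduli; see~\cite{MR} and~\cite[\S6]{GS}. We refer to Hwang~\cite{Hw} for the semipositive case.

Here is the plan. In Section~2, we construct the formal invariants. In Sections~3 and~4, we prove the formal principle for positive and for negative $N_C$. In Section~5, we check finite dimensionality and deduce Theorem~\ref{main}.

\section{Formal invariants to classify neighborhoods}

In this section $N_C$ is arbitrary. Let $M,\tM$ be neighborhoods of $C$ and let $\cI\subset\cO_M$ be the ideal sheaf of $C$, so that $\cI^m/\cI^{m+1}=S^mN_C^*$. For holomorphic maps $G,H$ that agree on $C$, we write $G=H+O(m)$ if the components of $G-H$ in local coordinates lie in $\cI^m$.

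A \emph{local equivalence} over an open set $U\subset C$ is a germ along $U$ of a biholomorphism $M\to\tM$ tangent to the identity. Local equivalences exist over small sets $U$: in coordinates $(z,w)$ with $C=\{w=0\}$, take $(z+A(z)w,B(z)w)$ for suitable matrices $A,B$. Any two of them agree modulo $O(2)$.

\begin{defn}
An \emph{$m$-equivalence} $G\colon M\to\tM$ is a family of local equivalences $G_j$ over the sets $U_j$ of an open covering of $C$, such that $G_k=G_j+O(m+1)$ over $U_j\cap U_k$. If one exists, we say that $M$ and $\tM$ are \emph{equivalent to order $m$} and write $M\sim_m\tM$. A \emph{formal equivalence} is a sequence of $m$-equivalences $G^m$, given for all large $m$, with $G^{m+1}=G^m+O(m+1)$.
\end{defn}

After refining coverings, $m$-equivalences can be composed and inverted. Thus $\sim_m$ is an equivalence relation, and $\sim_1$ has only one class.

Let $m\geq2$, and let $G,H$ be local equivalences over $U$ with $G=H+O(m)$. For a holomorphic map $\psi$ on the target,
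$$
\psi\circ G-\psi\circ H=(D\psi)|_C\,(G-H)+O(m+1).
$$
Hence $G-H$ modulo $\cI^{m+1}$ is a well-defined section $[G-H]^m$ of $\tcm m$ over $U$. This section does not change when $G$ and $H$ are both composed with one local equivalence on the left, by the same formula, or on the right, since local equivalences induce the identity on $S^mN_C^*$. For an $(m-1)$-equivalence $G$, the sections $[G_k-G_j]^m$ form a cocycle. We denote its class by
$$
\kappa_m(G)\in H^1(C,\tcm m).
$$

\begin{lemma}\label{obs}
Let $m\geq2$, and let $G\colon M\to\tM$ and $H\colon\tM\to M'$ be $(m-1)$-equivalences.
\begin{enumerate}
\item[(a)] $\kappa_m(HG)=\kappa_m(H)+\kappa_m(G)$. In particular, $\kappa_m(G^{-1})=-\kappa_m(G)$.
\item[(b)] If $\kappa_m(G)=0$, there is an $m$-equivalence $G'=G+O(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have
$$
[H_kG_k-H_jG_j]^m=[H_kG_k-H_jG_k]^m+[H_jG_k-H_jG_j]^m,
$$
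and the right side equals $[H_k-H_j]^m+[G_k-G_j]^m$.

(b) On a covering by small coordinate sets, write $[G_k-G_j]^m=f_j-f_k$. In coordinates, $f_j$ is a vector of homogeneous polynomials of degree $m$ in $w$. Put $G'_j=G_j+f_j$. Then $[G'_k-G'_j]^m=0$.
\end{proof}

\begin{thm}\label{formal}
To each neighborhood $M$ one can assign classes $c_m(M)\in H^1(C,\tcm m)$, $m\geq2$, in such a way that
\begin{equation}\label{jets}
M\sim_m\tM\quad\Longleftrightarrow\quad c_\ell(M)=c_\ell(\tM)\ \text{ for }2\leq\ell\leq m.
\end{equation}
If $\dim\cH^1(T_CM)<\infty$, then neighborhoods having the same $c_m$ for all $m$ are formally equivalent.
\end{thm}

\begin{proof}
Choose a member $M_A$ of each class $A$ of each relation $\sim_m$. For $m\geq2$, a class $A$ of $\sim_m$ lies in a class $A'$ of $\sim_{m-1}$. Choose an $(m-1)$-equivalence $G_A\colon M_A\to M_{A'}$ and put
$$
c_m(M)=\kappa_m(G_A),\qquad M\in A.
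$$
The direct implication in \eqref{jets} holds by construction. For the converse, let $A,B$ be the $\sim_m$ classes of $M,\tM$. By induction on $m$, we have $A'=B'$. Then $G_B^{-1}G_A\colon M_A\to M_B$ is an $(m-1)$-equivalence, and Lemma~\ref{obs}\,(a) gives
$$
\kappa_m(G_B^{-1}G_A)=c_m(M)-c_m(\tM)=0.
$$
So $A=B$ by Lemma~\ref{obs}\,(b).

If $\dim\cH^1(T_CM)<\infty$, there is $m_0\geq2$ such that $H^1(C,\tcm m)=0$ for $m>m_0$. Neighborhoods with the same invariants admit an $m_0$-equivalence by \eqref{jets}. Repeated use of Lemma~\ref{obs}\,(b) extends it to a formal equivalence.
\end{proof}

\section{Convergence for a positive normal bundle}

In this section $N_C$ is $1$-positive, and $W$ is a tube whose boundary has a negative Levi eigenvalue at every point. We write $W|_U$ for the part of $W$ over $U\subset C$, and $t\cdot x$ for scalar multiplication in the fibers of $N_C$. Positivity enters only through the next lemma. Its point is that $p$ may lie on $\partial W$.

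\begin{lemma}\label{schwarz}
Let $U\subset C$ be open and let $p\in\overline W$ lie over $U$. There are a neighborhood $B$ of $p$ in $N_C|_U$ and $\theta\in(0,1)$ such that
$$
\sup_B|u|\leq\theta^\ell\sup_{W|_U}|u|
$$
for every $\ell$ and every vector-valued holomorphic function $u$ on $N_C|_U$ that is homogeneous of degree $\ell$ on the fibers.
\end{lemma}

\begin{proof}
In a coordinate chart of $N_C|_U$ at $p$, there is a closed analytic disc with center $p$ and boundary in $W$. If $p\in W$, take the constant disc. Otherwise, let $W=\{\rho<0\}$ near $p$ with $d\rho\neq0$, and let $\xi$ be a complex tangent vector to $\partial W$ at $p$ with Levi form $L(\xi)<0$. Choosing $\eta$ to cancel the terms in $\zeta^2$ and $\bar\zeta^2$, we get
$$
\rho(p+\zeta\xi+\zeta^2\eta)=L(\xi)|\zeta|^2+o(|\zeta|^2),
$$
and a small disc in $\zeta$ will do.

The centers of the small translates of this disc fill a neighborhood $B$ of $p$, while their boundaries stay in a compact set $Q\subset W|_U$. For $\theta<1$ close to $1$ we have $\theta^{-1}\cdot Q\subset W|_U$. By the maximum principle and homogeneity,
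\[
\sup_B|u|\leq\sup_Q|u|=\theta^\ell\sup_{\theta^{-1}\cdot Q}|u|\leq\theta^\ell\sup_{W|_U}|u|.\qedhere
\]
\end{proof}

\begin{thm}[Commichau--Grauert]\label{pos}
If $N_C$ is $1$-positive, every formal equivalence $M\to\tM$ converges to a holomorphic equivalence.
\end{thm}

\begin{proof}
Take a finite open covering $\{U_j\}$ of $C$ such that $\overline U_j$ lies in a chart of $M$ and in a chart of $\tM$. We choose both charts so that $C=\{w=0\}$ in their coordinates $(z,w)$, with the same $z$ on $C$. Let $\Phi_{kj}$ and $\tilde\Phi_{kj}$ be the transition maps of $M$ and $\tM$. The $j$-th chart of $M$ also gives coordinates $x=(z,w)$ on $N_C$, in which $t\cdot x=(z,tw)$.

The formal equivalence is given by series $F_j=\sum_{\ell\geq0}F_{j,\ell}$ satisfying
\begin{equation}\label{conj}
F_k=\tilde\Phi_{kj}\circ F_j\circ\Phi_{jk}.
\end{equation}
Here $F_{j,\ell}(z,w)$ is holomorphic for $z$ near $\overline U_j$ and is a homogeneous polynomial of degree $\ell$ in $w$, with $F_{j,0}(z,w)=(z,0)$. We must show that the finite numbers
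$$
a_\ell:=\max_k\,\sup_{W|_{U_k}}|F_{k,\ell}|
$$
grow at most geometrically.

For $x\in N_C$ over $\overline U_k\cap U_j$, written in the $k$-th coordinates, put
$$
x(t)=t^{-1}\cdot\Phi_{jk}(t\cdot x).
$$
Since $\Phi_{jk}$ preserves $\{w=0\}$, this is holomorphic in $(t,x)$ near $t=0$, and $x(0)$ is the point $x$ written in the $j$-th coordinates. Evaluating \eqref{conj} at $t\cdot x$ gives an identity of formal power series in the single variable $t$:
\begin{equation}\label{one}
\sum_{\ell\geq0}t^\ell F_{k,\ell}(x)=\tilde\Phi_{kj}\Big(\sum_{\ell\geq0}t^\ell F_{j,\ell}(x(t))\Big).
\end{equation}

There are positive constants $\theta<1$, $K$, $\epsilon$, $r_0$ with the following property. For every $k$ and $x\in W|_{U_k}$, there is $j$ such that $x$ lies over $U_j$, the map $x(t)$ is holomorphic for $|t|\leq r_0$, and, with $y=F_{j,0}(x(0))$,
\begin{enumerate}
\item[(i)] $|F_{j,\ell}(x(t))|\leq\theta^\ell a_\ell$ for $|t|\leq r_0$ and all $\ell\geq1$;
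\item[(ii)] $|F_{j,0}(x(t))-y|\leq K|t|$ for $|t|\leq r_0$;
\item[(iii)] $\tilde\Phi_{kj}$ is holomorphic on the closed ball of center $y$ and radius $2\epsilon$, and $|\tilde\Phi_{kj}|\leq K$, $\|D\tilde\Phi_{kj}\|\leq K$ there.
\end{enumerate}
Indeed, by compactness it suffices to find such constants for $x$ near a given point $p\in\overline W$ over $\overline U_k$. Choose $j$ such that $p$ lies over $U_j$, and apply Lemma~\ref{schwarz} with $U=U_j$. For $x$ near $p$ and small $t$ we have $x(t)\in B$, which gives (i). Properties (ii) and (iii) are local bounds for fixed holomorphic maps.

Now choose first $m\geq1$ and then $r\in(0,r_0]$ so that
\begin{equation}\label{choice}
K\theta^m\leq\frac12,\qquad \frac{2K\theta^m}{1-\theta}\leq\epsilon,\qquad Kr+\sum_{0<\ell<m}a_\ell r^\ell\leq\epsilon.
\end{equation}
We claim that $a_\nu r^\nu\leq2K$ for all $\nu\geq m$. Let $\nu\geq m$, and assume that $a_\ell r^\ell\leq 2K$ for $m\leq\ell<\nu$. For $k,x,j$ as above, put
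$$
P(t)=\sum_{\ell<\nu}t^\ell F_{j,\ell}(x(t)).
$$
By (i), (ii) and \eqref{choice}, we have $|P(t)-y|\leq2\epsilon$ for $|t|\leq r$. By (iii) and Cauchy's estimate, the coefficient $b$ of $t^\nu$ in $\tilde\Phi_{kj}(P(t))$ satisfies $|b|\leq Kr^{-\nu}$. The inner series in \eqref{one} equals $P(t)+t^\nu F_{j,\nu}(x(0))$ modulo $t^{\nu+1}$. Comparing coefficients of $t^\nu$, we get
$$
F_{k,\nu}(x)=b+D\tilde\Phi_{kj}(y)\,F_{j,\nu}(x(0)).
$$
Using (i) and (iii), and taking the supremum over $k$ and $x$, we obtain
$$
a_\nu\leq Kr^{-\nu}+K\theta^\nu a_\nu\leq Kr^{-\nu}+\tfrac12a_\nu.
$$
This proves the claim.

Therefore $F_k$ converges uniformly on $(r/2)\cdot W|_{U_k}$, which is a neighborhood of $U_k$. By \eqref{conj}, the sums define one holomorphic map near $C$. It is tangent to the identity, and hence biholomorphic near $C$.
\end{proof}

\section{Convergence for a negative normal bundle}

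In this section $N_C$ is weakly negative. A formal equivalence may now diverge~\cite[\S6]{GS}, so we will replace it by a convergent one. We use three general theorems.

\begin{enumerate}
\item[(A)] \emph{Contraction} (Grauert~\cite[Satz~8, p.~353]{Gr62}). The submanifold $C$ is exceptional in $M$. That is, after shrinking $M$, there is a proper holomorphic map $\sigma$ from $M$ onto an analytic set $X$ in a ball of some $\C^s$, such that $\sigma^{-1}(0)=C$, the map $M\setminus C\to X\setminus\{0\}$ is biholomorphic, and $\sigma_*\cO_M=\cO_X$.
\item[(B)] \emph{Formal functions} (Grauert~\cite{Gr60}; see~\cite[Ch.~III]{BS}). Let $\fm$ be the maximal ideal of $\cO_{X,0}$, and let hats denote $\fm$-adic completions. Then
$$
\sigma^*\colon\hat\cO_{X,0}\to\varprojlim_k H^0(C,\cO_M/\cI^k)
$$
is an isomorphism. The usual statement has $\fm^k\cO_M$ in place of $\cI^k$. The limits agree because, near $C$, the ideal $\fm\cO_M$ lies in $\cI$ and contains a power of $\cI$.
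\item[(C)] \emph{Approximation} (Artin~\cite[Thm.~1.2]{Ar}). Let $h$ be a finite system of convergent power series. If $h(\hat f)=0$ for a vector $\hat f$ with entries in $\hat\fm$, then for every $k$ there is a vector $f$ with entries in $\fm$ such that $h(f)=0$ and $f\equiv\hat f\bmod\hat\fm^k$. Artin's statement is for a ring of convergent power series. For its quotient $\cO_{X,0}$ by an ideal $(e_1,e_2,\dots)$, apply it to $h(f)=\sum b_ie_i$, with the $b_i$ as further unknowns.
\end{enumerate}

Let $\sigma\colon M\to X$ and $\tilde\sigma\colon\tM\to\tilde X$ be contractions as in (A), and fix Riemannian metrics on $M$ and $\tM$.

\begin{lemma}\label{null}
There are an integer $\mu\geq1$ and a constant $K$ such that, for all $x,y\in\tM$ near $C$,
$$
\big(\dist(x,C)\,\dist(x,y)\big)^\mu\leq K|\tilde\sigma(x)-\tilde\sigma(y)|.
$$
\end{lemma}

\begin{proof}
By compactness, it suffices to work near a point $(x_0,y_0)\in C\times C$. The zero set $Z$ of $\tilde\sigma(x)-\tilde\sigma(y)$ is the union of the diagonal and $C\times C$. Let $\xi=(z,w)$ be coordinates at $x_0$ with $C=\{w=0\}$. Near $(x_0,y_0)$, the functions $w^\alpha(x)$ vanish on $Z$ if $x_0\neq y_0$, and the functions $w^\alpha(x)(\xi^\beta(x)-\xi^\beta(y))$ vanish on $Z$ if $x_0=y_0$. By the Nullstellensatz, a power of each of these functions lies in the ideal generated by the components of $\tilde\sigma(x)-\tilde\sigma(y)$. The inequality follows.
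\end{proof}

\begin{thm}[Grauert, Hironaka--Rossi]\label{neg}
If $N_C$ is weakly negative, formally equivalent neighborhoods are holomorphically equivalent.
\end{thm}

\begin{proof}
Let $\hat F\colon M\to\tM$ be a formal equivalence, and let $\tilde X=\{h=0\}$ near $0$. The components of $\tilde\sigma\circ\hat F$ are formal functions along $C$ that vanish on $C$. By (B), we have $\tilde\sigma\circ\hat F=\sigma^*\hat f$ for a vector $\hat f$ with entries in $\hat\fm$. Since $\sigma^*(h(\hat f))=h\circ\tilde\sigma\circ\hat F=0$, also $h(\hat f)=0$.

Let $f$ be given by (C) with $k=3\mu$. Then $g=f\circ\sigma$ maps a neighborhood of $C$ holomorphically into $\tilde X$. Near any point of $C$, there is a local equivalence $G$ that agrees with $\hat F$ modulo $O(3\mu)$, and then
\begin{equation}\label{close}
g=\tilde\sigma\circ G+O(3\mu).
\end{equation}

Take $q\in M\setminus C$ close to that point, and let $y\in\tM$ be any point with $\tilde\sigma(y)=g(q)$. Since $\tilde\sigma$ is proper, $y$ is close to $C$. Note that $\dist(G(q),C)$ is comparable to $\dist(q,C)$. Thus \eqref{close} and Lemma~\ref{null}, with $x=G(q)$, give
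\begin{equation}\label{quad}
\dist(G(q),y)\leq K'\dist(q,C)^2,
\end{equation}
where $K'$ is independent of $q$ and $y$. For $q$ close enough to $C$, the right side is smaller than $\dist(G(q),C)$. Hence $y\notin C$, that is, $g(q)\neq0$.

It follows that $F=\tilde\sigma^{-1}\circ g$ is well defined and holomorphic on the complement of $C$ in a neighborhood of $C$. By \eqref{quad} and Riemann's extension theorem, $F$ extends holomorphically across $C$, and locally $F=G+O(2)$. So $F$ is tangent to the identity, and it is a holomorphic equivalence.
\end{proof}

\section{Finite dimensionality and the holomorphic classification}

Let $W$ be a relatively compact, smoothly bounded open set in a complex manifold, and let $V$ be a holomorphic vector bundle defined near $\overline W$. The theorem of Andreotti--Grauert~\cite{AG} says that $\dim H^1(W,V)<\infty$ if $W$ is strictly pseudoconvex, or if the Levi form of $\partial W$ has at least two negative eigenvalues at every point. We apply it through an observation of Griffiths~\cite[Lemma~2.1]{Gri}, whose proof we include.

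\begin{lemma}\label{finite}
If $N_C$ is weakly negative or $2$-positive, then $\dim\cH^1(T_CM)<\infty$.
\end{lemma}

\begin{proof}
Let $W$ be a tube as in the hypothesis, let $V$ be the pull-back of $T_CM$ to $N_C$, and let $\{U_j\}$ be a finite Stein covering of $C$. A section of $\tcm\ell$ is a section of $V$ that is a homogeneous polynomial of degree $\ell$ on the fibers. This defines a linear map $\cH^1(T_CM)\to H^1(W,V)$, and it suffices to show that the map is injective.

Suppose that a finite sum $\sum e_\ell$ of homogeneous cocycles is mapped to zero. The first \v Cech cohomology of any open covering of $W$ injects into $H^1(W,V)$. Hence $\sum e_\ell=\delta u$ for a $0$-cochain $u$ on $\{W|_{U_j}\}$. Taking the terms of degree $\ell$ in the Taylor expansion along the zero section, we get $e_\ell=\delta u_\ell$ for each $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
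The space $\cH^1(T_CM)$ has finite dimension by Lemma~\ref{finite}. The classes $c_m$ of Theorem~\ref{formal} satisfy \eqref{jets}, which is the last assertion of the theorem. In particular, they depend only on the holomorphic equivalence class. Two neighborhoods with the same $c_m$ for all $m$ are formally equivalent by Theorem~\ref{formal}. They are then holomorphically equivalent, by Theorem~\ref{pos} if $N_C$ is $2$-positive and by Theorem~\ref{neg} if $N_C$ is weakly negative.
\end{proof}

\begin{rem}
The argument also covers the variant in~\cite{GS} where $N_C$ is only $1$-positive and $H^0(C,\tcm\ell)=0$ for all $\ell\geq2$. In that case the target is the direct product of the groups $H^1(C,\tcm\ell)$. If two $m$-equivalences $G,H\colon M\to\tM$ first differed at an order $\ell\leq m$, the sections $[G_j-H_j]^\ell$ would define a nonzero global section of $\tcm\ell$. So $m$-equivalences are unique modulo $O(m+1)$. If $M\sim_m\tM$ for all $m$, they therefore form a formal equivalence, which converges by Theorem~\ref{pos}.
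\end{rem}

\end{document}
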